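\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\title{Universal dynamics and chaos in diffusively coupled systems\\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider identical $n$-dimensional systems with a globally attracting equilibrium, coupled by diffusion along an arbitrary connected graph with $N$ nodes. Assume only that the symmetric part of the Jacobian of a node has a positive eigenvalue, which is necessary for diffusion to cause any instability. We construct a symmetric diffusion matrix for which arbitrarily small nonlinearities realize every vector field of dimension $\min\{n,N-1\}$ exactly, up to a constant time rescaling, on an attracting invariant manifold. Here $n$ is replaced by $n-1$ if $n$ is odd and the Laplacian spectrum is simple. The dimension is optimal whenever $N>n$. We also determine all pairs of a graph and a Jacobian for which chaos can emerge from the homogeneous state.
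\end{abstract}

\tableofcontents

\section{Introduction}

Diffusion tends to make the states of coupled systems equal, and yet it can destabilize an equilibrium that is stable in each of them. This was discovered by Turing \cite{Turing}. Smale \cite{Smale} showed that two globally stable cells may even oscillate once they are coupled, and Pogromsky, Glad and Nijmeijer \cite{PGN} obtained such oscillations in networks from Andronov--Hopf bifurcations. The design of cross-diffusion matrices that produce linear instabilities is studied in \cite{VCK}. For two coupled Brusselators, Drubi, Ib\'a\~nez and Rodr\'iguez \cite{DIR} proved the existence of chaos by unfolding a nilpotent singularity.

The closest work to ours is that of Nijholt, Pereira, Queiroz and Turaev \cite{NPQT}. They assume that the Jacobian $A$ of a node satisfies $x^TAx>0$ on $m$ mutually orthogonal vectors. They also assume that the graph is \emph{$\rho$-versatile}: some simple positive Laplacian eigenvalue has an eigenvector $v$ with $\sum_i v_i^{\ell}\neq0$ for $2\le\ell\le\rho+1$. After a small perturbation of $A$, their main theorem provides a diffusion matrix and an $m$-dimensional center manifold on which the linear part is nilpotent and the Taylor coefficients of orders $2,\dots,\rho$ are arbitrary. Chaos follows when $m\ge3$, which requires nodes of dimension at least four. They leave open what happens on graphs that are not versatile, and in particular whether symmetry can forbid positive entropy.

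In this paper we remove the hypothesis on the graph, weaken the hypothesis on $A$ to the necessary one, and find the optimal dimension for all networks with more nodes than variables per node. Prescribing the flow on an invariant manifold through the choice of a nonlinearity is an idea developed for parabolic equations by Pol\'a\v{c}ik and Rybakowski \cite{Pol,PR}. For networks with a free coupling function, see \cite{NRS}. The difficulty here is that the coupling is linear and that all nodes share one nonlinearity.

Section 2 contains the statements. In Section 3 we construct the diffusion matrices and the center manifolds, and in Section 4 we make these manifolds attracting. Section 5 treats chaos. The Appendix gives examples.

\subsection{The model}

Let $G$ be a connected simple graph with $N\ge2$ nodes and adjacency matrix $(w_{ij})$. We study
\begin{equation}\label{net}
\dot x_i=f(x_i)+\sum_{j=1}^N w_{ij}D(x_j-x_i),\qquad x_i\in\R^n,\quad i=1,\dots,N .
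\end{equation}
We assume that $f(0)=0$ and that $A=f'(0)$ is Hurwitz, that is, its eigenvalues have negative real parts. The matrix $D$ is \emph{positive-definite}: $x^TDx>0$ for $x\ne0$. It need not be symmetric, and it includes the coupling strength.

\subsection{Informal statement of main results}

If $x^TAx\le0$ for all $x$, the homogeneous state is stable for every $G$ and $D$. In all other cases the following holds.

\begin{quotation}\itshape\noindent
On every connected graph there is a symmetric diffusion matrix for which any prescribed dynamics of dimension $\min\{n,N-1\}$, with one parity exception, occurs on an attracting center manifold arbitrarily close to the homogeneous state. No graph and no diffusion matrix achieve this in a dimension larger than $n$.
\end{quotation}

We prescribe the reduced vector field itself, and not only a finite jet. The matrix $A$ is not perturbed, and the isolated nodes are globally stable. Unlike in \cite{NPQT}, the center manifold is based at an inhomogeneous equilibrium, which can be taken arbitrarily close to the origin. This cannot be avoided on general graphs (Remark \ref{shift}).

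\begin{quotation}\itshape\noindent
Chaos can emerge from the homogeneous state if and only if $(N-1)m\ge3$, except that it cannot when $m=1$, $n\le3$ and the Laplacian spectrum is simple.
\end{quotation}

Thus symmetry never forbids chaos. It can even help, since multiple Laplacian eigenvalues allow chaos with planar nodes.

\section{Main results}

\subsection{Graphs and matrices}

Let $L$ be the Laplacian of $G$ and $V_\lambda=\ker(L-\lambda)$. The linearization of \eqref{net} at the origin is
\[
J=I\otimes A-L\otimes D .
\]
It acts on $V_\lambda\otimes\R^n$ as $I\otimes(A-\lambda D)$, so that
\begin{equation}\label{kerJ}
\ker J=\bigoplus_{\lambda>0}V_\lambda\otimes\ker(\Lambda-\lambda),\qquad \Lambda:=D^{-1}A .
\end{equation}
We denote by $m$ the largest number of mutually orthogonal vectors with $x^TAx>0$. Since $A$ has negative trace, $m\le n-1$. Moreover, $m\ge1$ exactly when $A+A^T$ has a positive eigenvalue. Put
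\[
n_G=\begin{cases}n-1&\text{if $n$ is odd and all eigenvalues of $L$ are simple,}\\ n&\text{otherwise.}\end{cases}
\]

\subsection{Realizations}

For an integer $r\ge1$ and $\delta>0$, let $\F(r,\delta)$ be the set of maps $f(x)=Ax+h(x)$, where $h$ is $C^\infty$, has compact support in $\{0<|x|<\delta\}$, and satisfies $\|h\|_{C^r}<\delta$. For small $\delta$, a quadratic Lyapunov function of $A$ shows that the origin is globally exponentially stable for every $f\in\F(r,\delta)$.

\begin{defn}
An \emph{unfolding of dimension $k$} is a smooth germ $R(u;\varepsilon)\in\R^k$ at $(0;0)\in\R^k\times\R^d$, $d\ge0$, such that $R(0;0)=0$ and the linear part $\partial_uR(0;0)$ is nilpotent.

The triple $(G,A,D)$ \emph{realizes} $R$ if for all $r$ and $\delta$ there are a smooth family $f(\cdot\,;\varepsilon)\in\F(r,\delta)$, defined for small $\varepsilon$, and a smooth germ $\Phi(u;\varepsilon)\in\R^{Nn}$ such that the vector field $S$ of \eqref{net} has the following properties:
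\begin{itemize}
\item $S(\Phi(u;\varepsilon);\varepsilon)=\partial_u\Phi(u;\varepsilon)\,R(u;\varepsilon)$;
\item the equilibrium $X^*=\Phi(0;0)$ satisfies $|x_i^*|<\delta$ for all $i$;
\item $\partial_u\Phi(0;0)$ is an isomorphism onto the center subspace at $X^*$.
\end{itemize}
The realization is \emph{stable} if the other $Nn-k$ eigenvalues at $X^*$ have negative real parts. The triple is \emph{(stably) $k$-universal} if it (stably) realizes every unfolding of dimension $k$.
\end{defn}

In other words, $R$ is exactly the reduced vector field on a parameterized center manifold.

\subsection{Main theorems}

Throughout, $G$ is any connected graph with $N\ge2$, $A$ is any Hurwitz matrix, and $k\ge1$.

\begin{teo}[Main Theorem]\label{main}
Assume that $m\ge1$.
\begin{enumerate}
\item For every $k\le\min\{n_G,N-1\}$ there is a symmetric positive-definite $D$ such that $(G,A,D)$ is stably $k$-universal.
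\item If $(G,A,D)$ is $k$-universal for some positive-definite $D$, then $k\le\min\{n_G,(N-1)m\}$. Hence part 1 is optimal whenever $N>n$ or $m=1$.
\item For every $k\le m$ there is a positive-definite $D$ such that $(G,A,D)$ realizes every unfolding of dimension $k$ whose linear part has a single Jordan block.
\end{enumerate}
\end{teo}

Part 3 shows that the dimension $m$ of \cite{NPQT} is available on every graph, even when $m>N-1$. For a given diffusion matrix we have a complete answer.

\begin{teo}[Criterion]\label{crit}
Let $D$ be positive-definite. Then $(G,A,D)$ is $k$-universal if and only if $k\le\min\{n,\dim\ker J\}$.
\end{teo}

When $N\le n$ and $m\ge2$, this reduces the optimal dimension to the maximum of $\dim\ker J$ over $D$. We do not give a closed formula in that range.

The construction is not limited to germs. Let $\B$ be the closed unit ball of $\R^k$.

\begin{cor}\label{attr}
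Let $k$ and $D$ be as in part 1 of Theorem \ref{main}. For every smooth vector field $g$ on $\B$ and all $r,\delta$, there are $f\in\F(r,\delta)$ and $\tau>0$ such that \eqref{net} is tangent to a normally attracting affine copy of $\B$ and equals $\tau g$ on it. In particular, if $m\ge1$, $n\ge4$ and $N\ge4$, the network can have a uniformly hyperbolic strange attractor arbitrarily close to the origin.
\end{cor}

By a \emph{horseshoe} we mean a hyperbolic invariant set on which the flow is a suspension of a full shift. It has positive entropy and persists under $C^1$-small perturbations.

\begin{teo}[Chaos]\label{chaos}
Consider the condition
\begin{equation}\label{C}
(N-1)m\ge3,\quad\text{and $L$ has a multiple eigenvalue if $m=1$ and $n\le3$.}\tag{C}
\end{equation}
\begin{enumerate}
\item If \eqref{C} holds, there is a positive-definite $D$ such that, for all $r$ and $\delta$, the network has a horseshoe in $\{\max_i|x_i|<\delta\}$ for some $f\in\F(r,\delta)$.
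\item If \eqref{C} fails, then for every positive-definite $D$ there is $\delta>0$ with the following property. If $f$ is $C^1$ and $\|f'-A\|<\delta$ on an open convex set $\Omega$, then every compact invariant set of \eqref{net} in $\Omega^N$ has zero topological entropy.
\end{enumerate}
\end{teo}

\section{Proof of main theorem}

We first construct the diffusion matrices. We then pass to a nearby equilibrium where the nodes occupy different positions, so that $f$ can be changed independently near each position. Next we make the center subspace project injectively to every node, after which the reduced vector field can be written directly into $f$. The proof of part 1 of Theorem \ref{main} is completed in Section \ref{secstab}.

\subsection{Linearization}

The first lemma is a variant of \cite[Proposition 6]{NPQT}.

\begin{lem}\label{skew}
\begin{enumerate}
\item If $D$ is positive-definite and $\lambda>0$, then $A-\lambda D$ has at most $m$ eigenvalues with non-negative real part, counted with multiplicity.
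\item Let $x_1,\dots,x_k$ be orthonormal with $x_i^TAx_i>0$, and let $E$ be their span. Let $T\colon E\to E$ be strictly upper triangular with entries $x_i^T(A+A^T)x_j$, $i<j$. For $\lambda>0$ and large $c$, the matrix $D$ defined by $A-\lambda D=T\oplus(-cI)$ on $E\oplus E^\perp$ is positive-definite.
\end{enumerate}
\end{lem}

\begin{proof}
On the invariant subspace belonging to the eigenvalues in part 1, the form $x^TAx$ has positive trace. Every quadratic form has an orthonormal basis on which it takes equal values: choose a unit vector where it takes its mean value and continue in the orthogonal complement. This proves part 1. In part 2, the symmetric part of $\lambda D$ has the block $\diag(x_i^TAx_i)$ on $E$, the block $cI+O(1)$ on $E^\perp$, and off-diagonal blocks independent of $c$.
\end{proof}

Although $m$ limits the contribution of each Laplacian eigenvalue, it does not limit the number of eigenvalues that contribute.

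\begin{prop}\label{assign}
Let $m\ge1$ and $c>0$, and let $\chi$ be a real monic polynomial of degree $n$ with $\chi(0)>0$. There is a symmetric positive-definite $D$, with at most one eigenvalue smaller than $c$, such that $\det(z-D^{-1}A)=\chi(z)$.
\end{prop}

The condition $\chi(0)>0$ is necessary, because $\det(-A)$ and $\det D$ are positive. A related way to prescribe real eigenvalues is to triangularize the form $x^TAy$ with a positive diagonal, as in the work of McCammond and Paolini \cite{MP}. We use rank-one pole placement instead, because it also gives the bound on $D$ needed for stability.

\begin{proof}
Write $a(x,y)=x^TAy$. The quadratic form $a(x,x)$ is indefinite, and $A\ne\pm A^T$.

\emph{Step 1: a null vector.} We choose $b_0$ with $a(b_0,b_0)=0$ and $(A+A^T)b_0\ne0$. For $n=2$ any non-zero null vector will do. For $n\ge3$ we ask for more, namely that $b^*:=A^{-1}A^Tb_0$ is not a multiple of $b_0$. If this were impossible, every null vector would be an eigenvector of $A^{-1}A^T$. The null cone of an indefinite form in dimension at least three spans the space and has connected projectivization. So $A^{-1}A^T$ would be scalar, giving $A^T=\pm A$.

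\emph{Step 2: a Hessenberg basis.} We extend $b_0$ to a basis $b_0,\dots,b_{n-1}$ such that
\begin{equation}\label{hess}
a(b_0,b_j)=0\ \ (j\le n-2),\qquad a(b_i,b_j)=0\ \ (i\ge j+2),\qquad a(b_{j+1},b_j)\ne0 .
\end{equation}
Let $H=\{y:a(b_0,y)=0\}$. The vectors $z$ with $a(H,z)=0$ are the multiples of $b^*$. Suppose that $b_0,\dots,b_{i-1}\in H$ have been chosen, with span $F$, and that $b^*\notin F$ if $i\le n-2$. The Gram matrix of $a$ on $F$ has a zero row, so $a(F,z)=0$ for some non-zero $z\in F$. Choose $y$ with $a(y,z)\ne0$; then $y\notin F$. If $i\le n-2$, we can take $y\in H$, as $z$ is not a multiple of $b^*$. If $i\le n-3$, we can also take $y\notin F+\R b^*$, so that $b^*\notin F+\R y$. By \eqref{hess}, subtracting a combination of $b_1,\dots,b_{i-1}$ from $y$ gives a vector $b_i$ with $a(b_i,b_j)=0$ for $j\le i-2$. Since $a(b_i,z)\ne0$, we have $a(b_i,b_{i-1})\ne0$.

Let $P$ have columns $b_i$, put $\hat A=P^TAP$, and let $e_0,\dots,e_{n-1}$ be the standard basis. For $1\le s\le n-1$, \eqref{hess} gives
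\begin{equation}\label{kry}
\Span_{1\le l\le s}\hat A^le_0=\Span(e_1,\dots,e_s),\qquad
\Span_{1\le l\le s}(\hat A^T)^le_0=\Span(e_{n-s},\dots,e_{n-1}).
\end{equation}

\emph{Step 3: a submersion.} For symmetric $Q$ and $b\in\R^n$ put $\mu_j(Q,b)=b^T\hat A(Q\hat A)^jb$. At $(I,e_0)$ we have
\[
\mu_0=\dots=\mu_{n-2}=0,\qquad \mu_{n-1}=(-1)^{n-1}\det\hat A<0 .
\]
We claim that $d\mu_0,\dots,d\mu_{n-2}$ are independent there. The function $\mu_0$ does not depend on $Q$, and $d\mu_0\ne0$ by Step 1. It therefore suffices to exclude a relation $\sum_{j=1}^s\alpha_j\partial_Q\mu_j=0$ with $\alpha_s\neq0$ and $s\le n-2$. Such a relation says that
\[
Z=\sum_{i,l\ge1,\ i+l\le s+1}\alpha_{i+l-1}\,\big((\hat A^T)^ie_0\big)\big(\hat A^le_0\big)^T
\]
is skew-symmetric. The $s\times s$ matrix of coefficients is anti-triangular and invertible. Hence the ranges of $Z^T$ and $Z$ are the two spaces in \eqref{kry}. These differ for $s\le n-2$, which proves the claim.

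\emph{Step 4: pole placement.} Let $B=\epsilon Q+\sigma\epsilon^{1-n}bb^T$ and $q(z)=\det(z-\epsilon Q\hat A)$. For large $z$,
\[
\frac{\det(z-B\hat A)}{q(z)}=1-\sigma\sum_{j\ge0}\epsilon^{j+1-n}\mu_jz^{-j-1},
\qquad
\frac{\chi(z)}{q(z)}=1-\sum_{j\ge0}c_j(\epsilon,Q)z^{-j-1},
\]
where the $c_j$ are polynomials and $c_{n-1}(0,Q)=-\chi(0)$. So $\det(z-B\hat A)=\chi(z)$ as soon as
\[
\sigma\mu_j(Q,b)=\epsilon^{n-1-j}c_j(\epsilon,Q),\qquad j=0,\dots,n-1 .
\]
For $\epsilon=0$ these equations are solved by $Q=I$, $b=e_0$, $\sigma=-\chi(0)/\mu_{n-1}>0$. By Step 3 their derivative in $(Q,b,\sigma)$ is surjective there. Thus they have nearby solutions for small $\epsilon>0$, and for these $B$ is symmetric positive-definite. Put $D^{-1}=PBP^T$. Then $D^{-1}A$ is similar to $B\hat A$. Finally, $D^{-1}$ is within $O(\epsilon)$ of a matrix of rank one, so $n-1$ eigenvalues of $D$ tend to infinity as $\epsilon\to0$.
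\end{proof}

\subsection{Leaving the homogeneous state}

A \emph{partition space} is the subspace of $\R^N$ of vectors that are constant on the classes of some partition of the nodes. The next lemma is in the spirit of the theorem of Golubitsky, Stewart and T\"or\"ok \cite{GST} that unbreakable patterns of synchrony are balanced. Here only $f$ may be varied, and the equilibrium is not hyperbolic.

\begin{lem}\label{split}
Assume $\ker J\ne0$. For all $r,\delta$ there are $f_0=A+h_0\in\F(r,\delta)$ and an equilibrium $X^*$ of the network such that $0<|x_i^*|<\delta$ and $h_0$ is constant near each $x_i^*$, and such that the partition space
\[
U=\{u\in\R^N: u_i=u_j\text{ whenever }x_i^*=x_j^*\}
\]
satisfies $LU\subseteq U$ and $\ker J\subseteq U\otimes\R^n$.
\end{lem}

\begin{proof}
Consider all pairs $(f,X)$ where $f=A+h\in\F(r,\delta)$, $X$ is an equilibrium with $|x_i|<\delta$, and $h$ is constant near each $x_i$. One such pair is $(A,0)$. Let $U(X)$ consist of the vectors $u$ with $u_i=u_j$ if $x_i=x_j$, and $u_i=0$ if $x_i=0$. Choose a pair for which $\dim U(X)$ is maximal, and put $\mathcal U=U(X)\otimes\R^n$. Note that $X\in\mathcal U$.

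Suppose that $JZ\in\mathcal U$. Then there is a smooth $\eta$, compactly supported in $\{0<|x|<\delta\}$, that equals $-(JZ)_i$ near $x_i$ for every $i$. For small $t\neq0$, the pair $(f+t\eta,X+tZ)$ is again of the above kind, and $U(X+tZ)\supseteq U(X)$. By maximality these spaces coincide, so $Z\in\mathcal U$.

Thus the preimage $J^{-1}\mathcal U$ lies in $\mathcal U$. Its dimension is at least $\dim\mathcal U$, so it equals $\mathcal U$. This gives $\ker J\subseteq\mathcal U$ and $J\mathcal U\subseteq\mathcal U$, whence $LU(X)\subseteq U(X)$. The set $P=\{i:x_i\ne0\}$ is non-empty because $\ker J\neq0$. Since $L\one_P\in U(X)$ vanishes outside $P$, no edge leaves $P$. Hence $P$ contains all nodes.
\end{proof}

Whenever $D$, $r$ and $\delta$ are given and $\ker J\ne0$, we fix $f_0$, $X^*$ and $U$ as in the lemma. We number the classes $p=1,\dots,M$, and write $N_p$ for their sizes and $x_p^*$ for their positions. Let $K$ be the matrix of $L|_U$ in the basis of indicator vectors. It is an irreducible integer matrix with zero row sums and non-positive off-diagonal entries. It is self-adjoint and positive semi-definite for the product $\sum_pN_pu_pv_p$, and its kernel is $\R\one$. Consequently:
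\begin{itemize}
\item[(K1)] the range of $K$ is $\{v:\sum_pN_pv_p=0\}$;
\item[(K2)] every proper principal submatrix of $K$ is invertible;
\item[(K3)] all entries of $(K+I)^{-1}$ are positive.
\end{itemize}
By \eqref{kerJ}, $V_\lambda\subseteq U$ whenever $A-\lambda D$ is singular.

Let $\beta_p$ be bump functions with disjoint supports in $\{0<|x|<\delta\}$, equal to $1$ near $x_p^*$. For matrices $A_1,\dots,A_M$ close enough to $A$, the map
\begin{equation}\label{f1}
f_1(x)=f_0(x)+\sum_p\beta_p(x)(A_p-A)(x-x_p^*)
\end{equation}
lies in $\F(r,\delta)$ and is affine near each $x^*_p$. The point $X^*$ is still an equilibrium. Its Jacobian is
\[
J(A_\bullet)=\diag(A_{p(1)},\dots,A_{p(N)})-L\otimes D,
\]
where $p(i)$ is the class of node $i$.

\subsection{Frames}

\begin{defn}
Let $T$ be a $k\times k$ matrix. A \emph{$T$-frame} consists of $n\times n$ matrices $A_p$ and \emph{injective} $n\times k$ matrices $Y_p$ such that
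\[
A_pY_p-D(KY)_p=Y_pT\quad(p=1,\dots,M),\qquad\text{where }(KY)_p=\sum_qK_{pq}Y_q .
\]
\end{defn}

A frame describes an invariant subspace of $J(A_\bullet)$ that projects injectively to every node. With $Y_p^+=(Y_p^TY_p)^{-1}Y_p^T$, all $T$-frames are given by the rational formula
\begin{equation}\label{param}
A_p=C_p+\big(Y_pT+D(KY)_p-C_pY_p\big)Y_p^+ ,
\end{equation}
where the $Y_p$ are arbitrary injective matrices and the $C_p$ are arbitrary. An algebraic non-degeneracy condition therefore holds on a dense set of frames once it holds for a single frame, however far from $A$. We will need a relative version of this remark.

\begin{lem}\label{gen}
Let $S(t)$ be a matrix and $\pi(t,z)$ a function, both rational in their arguments. Suppose that $S(t_i)$ is defined and surjective with $S(t_i)z_i=0$ for $i=0,1$, and that $\pi$ is defined and non-zero at $(t_1,z_1)$. Then there are points $(t,z)$ arbitrarily close to $(t_0,z_0)$ with $S(t)z=0$ and $\pi(t,z)\ne0$.
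\end{lem}

\begin{proof}
The projection $\Pi(t)=I-S^T(SS^T)^{-1}S$ onto $\ker S(t)$ is rational. The rational function $\pi(t,\Pi(t)z)$ does not vanish at $(t_1,z_1)$, so it is non-zero on a dense set.
\end{proof}

For $T=0$ and $\Lambda_p=D^{-1}A_p$, the frame equation reads $(KY)_p=\Lambda_pY_p$. For $0\le\kappa\le\nu$, let $\mathcal Z(\nu,\kappa)$ be the \emph{closure} of the set of tuples $(\Lambda_p)$ of $\nu\times\nu$ matrices for which this equation has a solution with injective $\nu\times\kappa$ matrices $Y_p$. This set is invariant under simultaneous conjugation, and $\mathcal Z(\nu,0)$ contains all tuples. The following lemma deals with both multiple eigenvalues and zeros of eigenvectors.

\begin{lem}\label{row}
Let $(\Lambda_p)\in\mathcal Z(\nu,\kappa)$ and $\theta\in\R^M$. Suppose that $1\le j\le\dim\ker(K-\diag\theta)$ and $\kappa+j\le\nu+1$. Then $(\Lambda_p\oplus\theta_p)\in\mathcal Z(\nu+1,\kappa+j)$.
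\end{lem}

\begin{proof}
Put $W=\ker(K-\diag\theta)$. Let $Q$ be the set of classes where all elements of $W$ vanish, and $P\neq\emptyset$ its complement. Choose $j$ independent elements of $W$, the first of which has no zero on $P$. Their values at $p$ form a row $u_p\in\R^{1\times j}$. These rows span $\R^{1\times j}$, and $u_p\ne0$ for $p\in P$.

\emph{Step 1: the classes in $P$.} We may assume that $(KY)_p=\Lambda_pY_p$ with injective $Y_p$. Such pairs $(\Lambda_\bullet,Y)$ are parameterized rationally as in \eqref{param}; call the parameter $t$. Put $\mathcal M=K\otimes I-\diag(\Lambda_p)$ and
\[
\tilde\Lambda_p=\begin{pmatrix}\Lambda_p&\eta_p\\0&\theta_p\end{pmatrix},\qquad
\tilde Y_p=\begin{pmatrix}Y_p&Z_p\\0&u_p\end{pmatrix}.
\]
Then $(K\tilde Y)_p=\tilde\Lambda_p\tilde Y_p$ for all $p$ if and only if
\begin{equation}\label{lin}
(\mathcal MZ)_p-\eta_pu_p=0\quad\text{for all }p .
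\end{equation}
This is a linear system $S(t)z=0$ in $z=(Z,\eta)$. Let
\[
\pi(t,z)=\det\mathcal M_{QQ}\cdot\prod_{p\in P}\det(\tilde Y_p^T\tilde Y_p).
\]

Let $t_1$ be the point where $Y_p=\binom{I_\kappa}{0}$ and $\Lambda_p=0_\kappa\oplus(-I_{\nu-\kappa})$ for all $p$. There $\mathcal M$ acts as $K$ on the first $\kappa$ rows and as $K+I$ on the others. So $\det\mathcal M_{QQ}\ne0$. Moreover, $S(t_1)$ is surjective, by (K1) and because the $u_p$ span. To solve \eqref{lin} at $t_1$, set the first $\kappa$ rows of $Z_p$ and $\eta_p$ equal to zero. The remaining rows are then related by
\[
Z_p'=\sum_q\big((K+I)^{-1}\big)_{pq}\,\eta_q'u_q .
\]
By (K3), for fixed $p$ the matrix $Z_p'$ takes every value as $\eta'$ varies. It has $\nu-\kappa\ge j-1$ rows. Hence, for generic $\eta'$, the matrix $\binom{Z_p'}{u_p}$ is injective for all $p\in P$, and $\pi\neq0$.

In particular, $S(t)$ is surjective on a dense set. Take $t_0$ in this set, close to the given parameter, and apply Lemma \ref{gen} with $z_0=0$. We get a solution with $\pi\ne0$ and with $\tilde\Lambda_p$ arbitrarily close to $\Lambda_p\oplus\theta_p$.

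\emph{Step 2: the classes in $Q$.} The rows of $K\otimes I-\diag(\tilde\Lambda_p)$ that belong to $Q$ are independent. Indeed, let $(y,w)$ be a left null vector supported in $Q$, split according to the blocks above. Then $y^T\mathcal M=0$, so $y=0$ because $\mathcal M_{QQ}$ is invertible. Next $w^T(K-\diag\theta)=0$, so $(w_p/N_p)\in W$. Thus $w$ vanishes on $Q$, and $w=0$.

Now apply Lemma \ref{gen} to the equations $(K\tilde Y)_q=\tilde\Lambda_q\tilde Y_q$ for $q\in Q$ only, with
\[
t=(\tilde\Lambda_q)_{q\in Q},\qquad z=\tilde Y,\qquad \pi=\prod_{p=1}^M\det(\tilde Y_p^T\tilde Y_p).
\]
As $(t_1,z_1)$ take $\tilde\Lambda_q=0$ and all $\tilde Y_p$ equal to one injective matrix. Surjectivity at $t_1$ follows from (K2). We obtain an arbitrarily small change of the solution from Step 1, after which the equations on $Q$ still hold and all $\tilde Y_p$ are injective. For $p\in P$ we restore the equation by adding $((K\tilde Y)_p-\tilde\Lambda_p\tilde Y_p)\tilde Y_p^+$ to $\tilde\Lambda_p$. This correction is arbitrarily small, because these $\tilde Y_p$ were injective before the change.
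\end{proof}

Let $\Lambda'$ be any square matrix of size $n-t$. Suppose that $1\le j_i\le\dim\ker(K-\diag\theta^i)$ for $i=1,\dots,t$, and that $k=\sum j_i\le n$. Then $j_1+\dots+j_i\le n-t+i$ for each $i$, and $t$ applications of the lemma give
\begin{equation}\label{iter}
(\Lambda'\oplus\theta_p^1\oplus\dots\oplus\theta_p^t)\in\mathcal Z(n,k).
\end{equation}

\begin{prop}\label{zero}
If $k\le\min\{n,\dim\ker J\}$, there are $0_k$-frames with all $A_p$ arbitrarily close to $A$.
\end{prop}

\begin{proof}
By \eqref{kerJ}, there are $t$ independent eigenvectors of $\Lambda$, with eigenvalues $\lambda_1,\dots,\lambda_t$ (possibly repeated), and integers $1\le j_i\le\dim V_{\lambda_i}$ with sum $k$. Complete these vectors to a basis, in which $\Lambda$ is block triangular. Perturb the complementary diagonal block to a matrix $\Lambda'$ whose spectrum avoids the $\lambda_i$. The resulting matrix is similar to $\Lambda'\oplus\lambda_1\oplus\dots\oplus\lambda_t$. Apply \eqref{iter} with $\theta^i=\lambda_i\one$, and use that $\mathcal Z(n,k)$ is closed.
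\end{proof}

For $T\ne0$ we use a simpler construction. Statements like its first part are known, see \cite{LG,JM}.

\begin{lem}\label{pot}
There are arbitrarily small diagonal matrices $V=\diag(V_p)$ such that $K+V$ has simple spectrum and its eigenvectors have no zero entry.

For such a $V$, let $\lambda_1',\dots,\lambda_t'$ be eigenvalues of $K+V$. Let $E_1,\dots,E_t$ be independent subspaces of $\R^n$, and let $A'$ be a matrix such that $A'-\lambda_i'D$ restricts to a map $T_i\colon E_i\to E_i$. Then the matrices $A_p=A'-V_pD$ belong to a $(T_1\oplus\dots\oplus T_t)$-frame.
\end{lem}

\begin{proof}
A multiple eigenvalue splits when we change a diagonal entry at a class where its eigenspace does not vanish. Repeating this gives simple spectrum. Lemma \ref{row} with $\nu=\kappa=0$ and $j=1$ then removes the zeros of one eigenvector at a time; the properties already achieved are open. For the second part, let $v^i$ be the eigenvectors, and let $Y_p\colon\bigoplus E_i\to\R^n$ be multiplication by $v^i_p$ on $E_i$. The frame equation follows from $(Kv^i)_p=(\lambda_i'-V_p)v^i_p$.
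\end{proof}

\subsection{Center manifold reduction}

\begin{prop}\label{red}
Let $T$ have its spectrum on the imaginary axis, and consider a $T$-frame for which $f_1\in\F(r,\delta)$. After an arbitrarily small change of the frame, followed by a rescaling of $Y$, the following holds.
\begin{enumerate}
\item The center subspace of $J(A_\bullet)$ is the range of $Y=(Y_{p(i)})_{i=1}^N$.
\item There is a linear map $g\mapsto H_g$ such that, for smooth $g$ that are small in $C^r(2\B)$, we have $f_1+H_g\in\F(r,\delta)$. The corresponding network is tangent to the disc $\{X^*+Yu:u\in\B\}\subseteq\{\max_i|x_i|<\delta\}$, and restricts to
\[
\dot u=Tu+g(u).
\]
\item Every unfolding whose linear part is similar to matrices arbitrarily close to $T$ is realized at $X^*$ by a family in $\F(r,\delta)$. The realization is stable if $J(A_\bullet)$ has $Nn-k$ eigenvalues with negative real part.
\end{enumerate}
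\end{prop}

\begin{proof}
For every frame, $\det(z-J(A_\bullet))=\det(z-T)\,\psi(z)$ with a monic polynomial $\psi$. The resultant of $\psi(z)$ and $\psi(-z)$ is rational in the parameters of \eqref{param}. Where it is non-zero, $\psi$ has no imaginary root. So for part 1 it suffices to find one frame for which all roots of $\psi$ have negative real part. By the real Jordan form, there is $T'=PTP^{-1}$ with arbitrarily small symmetric part. Take $A_p=A_0:=T'\oplus(-I)$ and $Y_p=\binom P0$. The roots of $\psi$ are then $-1$ or eigenvalues of $A_0-\lambda D$, with $\lambda$ a positive eigenvalue of $L$. These matrices are negative-definite, as required.

For part 2, rescale $Y$ so that the discs $x_p^*+Y_p\B$ lie in disjoint open subsets of $\{0<|x|<\delta\}$ on which $f_1$ is affine. Let $\tilde\beta_p$ be a bump function equal to $1$ near the $p$th disc, and supported in the part of the $p$th subset where $|Y_p^+(x-x_p^*)|<2$. Put
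\[
H_g(x)=\sum_p\tilde\beta_p(x)\,Y_p\,g\big(Y_p^+(x-x_p^*)\big).
\]
At the point $X^*+Yu$, a node of class $p$ has velocity
\[
A_pY_pu-D(KY)_pu+Y_pg(u)=Y_p\big(Tu+g(u)\big).
\]

For part 3, make a linear change of $u$ so that $\partial_uR(0;0)$ is close to $T$. Then
\[
g_\varepsilon(u)=s^{-1}R(su;\varepsilon)-Tu
\]
is small in $C^r(2\B)$ if we take first $s$ and then $\varepsilon$ small. Use $f=f_1+H_{g_\varepsilon}$ and $\Phi(u;\varepsilon)=X^*+s^{-1}Yu$. For $\varepsilon=0$, the Jacobian at $X^*$ is nilpotent on the range of $Y$. Its other eigenvalues are close to the roots of $\psi$.
\end{proof}

\begin{obs}\label{nh}
For $g$ small in $C^1$, the linearized flow normal to the disc is a small perturbation of a constant hyperbolic one. Hence hyperbolic sets of $Tu+g(u)$ in the interior of $\B$ are hyperbolic for the network. If $J(A_\bullet)$ has $Nn-k$ eigenvalues with negative real part, the disc is normally attracting, and attractors in its interior are attractors of the network.
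\end{obs}

\begin{proof}[Proof of Theorem \ref{crit}]
Every nilpotent matrix is similar to arbitrarily small ones. So sufficiency follows from Propositions \ref{zero} and \ref{red}.

Conversely, assume $k$-universality. Realizing $R=0$ gives matrices arbitrarily close to $J$ with kernels of dimension at least $k$. Hence $k\le\dim\ker J$.

Suppose that $k>n$, so that $k\ge2$. Let $\mathcal P$ be the space of polynomial vector fields on $\R^k$ with terms of degrees $\rho+1,\dots,2\rho$. As $\rho\to\infty$,
\[
\dim\mathcal P=(2^k-1)\,\frac{k\rho^k}{k!}+O(\rho^{k-1}).
\]
The $2\rho$-jet $S$ of \eqref{net} at an equilibrium, translated to the origin, is determined by the jets of $f$ at $N$ points. It therefore lies in a fixed affine space of dimension $O(\rho^n)$. Let $\Sigma$ be the set of pairs $(S,R)$, with $S$ in this space and $R\in\mathcal P$, for which some $2\rho$-jet $\Phi$ has the following properties: $\Phi(0)=0$, the map $\Phi'(0)$ is an isomorphism onto the center subspace of $S'(0)$, and $S\circ\Phi=\Phi'R$ up to order $2\rho$. The set $\Sigma$ is semialgebraic, and by universality it projects onto $\mathcal P$.

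The $2\rho$-jet of the center manifold is determined by $S$. So if $(S,R)$ and $(S,\tilde R)$ lie in $\Sigma$, then $\tilde R=(\phi')^{-1}R\circ\phi$ up to order $2\rho$, for a local diffeomorphism $\phi$ fixing $0$. As $R$ starts in degree $\rho+1$, only the $\rho$-jet of $\phi$ enters this formula. The fibers of $\Sigma$ over $S$ thus have dimension at most $k\binom{\rho+k}{k}$. Since $n\le k-1$, we get
\[
\dim\mathcal P\le\dim\Sigma\le\frac{k\rho^k}{k!}+O(\rho^{k-1}),
\]
which is false for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 2 and 3]
Lemma \ref{skew} gives $\dim\ker J\le(N-1)m$. If $L$ has simple spectrum, then by \eqref{kerJ} $\dim\ker J$ is at most the number of positive roots of $\det(z-\Lambda)$, counted with multiplicity. This number is even, because the polynomial is positive at $0$ and at $+\infty$. Hence $\dim\ker J\le n_G$ in that case. Part 2 now follows from Theorem \ref{crit}.

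For part 3, take a positive eigenvalue $\lambda$ of $L$, and take $D$, $E$ and $T$ from Lemma \ref{skew}. Then $\ker J\ne0$, and $\lambda$ is an eigenvalue of $K$. Apply Lemma \ref{pot} with $t=1$, an eigenvalue $\lambda'$ close to $\lambda$, and $A'=A+(\lambda'-\lambda)D$. This gives $T$-frames with $A_p$ arbitrarily close to $A$. The strictly triangular matrix $T$ is a limit of nilpotent matrices with a single Jordan block, so Proposition \ref{red} applies.
\end{proof}

\begin{obs}\label{shift}
One cannot require $X^*=0$ in parts 1 and 3. For the complete graph, the dimension of the center subspace at the origin is a multiple of $N-1$, for every $D$. For $N=2$, exchanging the nodes acts on this subspace as $-I$, so the reduced vector field has no quadratic terms in $u$.
\end{obs}

\section{Stability of the center manifold}\label{secstab}

We now use the bound on $D$ in Proposition \ref{assign}.

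\begin{lem}\label{stab}
Let $m\ge1$. Let $\lambda_1<\dots<\lambda_t$ be consecutive distinct positive eigenvalues of $L$, where $1\le t\le2\lfloor n/2\rfloor$. There is a symmetric positive-definite $D$ such that:
\begin{itemize}
\item $\Lambda$ has simple real spectrum, which meets the spectrum of $L$ exactly in $\lambda_1,\dots,\lambda_t$;
\item zero is a simple eigenvalue of each $A-\lambda_iD$;
\item all non-zero eigenvalues of $J$ have negative real part.
\end{itemize}
\end{lem}

\begin{proof}
Let the roots of $\chi$ be $\lambda_1,\dots,\lambda_t$, one further number slightly above $\lambda_t$ if $t$ is odd, and distinct negative numbers. Then $\chi$ is positive at all other eigenvalues of $L$, including $0$. Take $D$ from Proposition \ref{assign} with $c$ large, and let $\lambda$ be a positive eigenvalue of $L$.

The form $x^TDx$ has trace at least $c$ on every plane. Hence the trace of $A-\lambda D$ on any invariant plane is at most $2\|A\|-\lambda c<0$. So $A-\lambda D$ has at most one eigenvalue with non-negative real part, and such an eigenvalue is real and simple. Finally, $\det(\lambda D-A)=\chi(\lambda)\det D$. If $\chi(\lambda)>0$, there is no such eigenvalue. If $\chi(\lambda)=0$, it equals zero.
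\end{proof}

The kernel of $J$ may be larger than we want. The surplus can be pushed to the stable side. Let $a_i$ and $b_i$ be right and left eigenvectors of $\Lambda$, with $b_i^Ta_l=\delta_{il}$. For $i\le t$, the right and left null vectors of $A-\lambda_iD$ are $a_i$ and $b_i^TD^{-1}$. Since zero is a simple eigenvalue,
\[
\gamma_i:=b_i^TD^{-1}a_i\ne0 .
\]

\begin{lem}\label{prune}
In the setting of Lemma \ref{stab}, let $1\le j_i\le\dim V_{\lambda_i}$ and $k=\sum j_i$. There are $\theta^i\in\R^M$, arbitrarily close to $\lambda_i\one$, with the following properties. The space $W_i=\ker(K-\diag\theta^i)$ lies in $V_{\lambda_i}$ and has dimension $j_i$. If
\[
\Lambda_p=\Lambda+\sum_{i=1}^t(\theta_p^i-\lambda_i)a_ib_i^T,\qquad A_p=D\Lambda_p,
\]
then $J(A_\bullet)$ has kernel $\bigoplus W_i\otimes a_i$ and $Nn-k$ eigenvalues with negative real part.
\end{lem}

\begin{proof}
Choose a set $S_i$ of $\dim V_{\lambda_i}-j_i$ classes at which the evaluations on $V_{\lambda_i}$ are independent. Put $\theta^i=\lambda_i\one-\tau\gamma_i\one_{S_i}$, so that $J(A_\bullet)=J+\tau J_1$. Zero is a semisimple eigenvalue of $J$. Its spectral projection is
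\[
\sum_i\Pi_i\otimes\gamma_i^{-1}a_ib_i^TD^{-1},
\]
where $\Pi_i$ is the orthogonal projection onto $V_{\lambda_i}$. The compression of $J_1$ to $\ker J\cong\bigoplus V_{\lambda_i}$ is therefore $-\bigoplus\Pi_i\diag(\one_{S_i})\Pi_i$. It has $\dim\ker J-k$ negative eigenvalues. By first order perturbation theory, that many eigenvalues move into the left half-plane for small $\tau>0$.

If $v\in V_{\lambda_i}$ vanishes on $S_i$, then $v\otimes a_i$ stays in the kernel. These vectors account for the remaining $k$ eigenvalues, so they span the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1, and of Corollary \ref{attr}]
Let $s$ be the number of distinct positive eigenvalues of $L$, and put $t=\min\{k,s,2\lfloor n/2\rfloor\}$. Choose $t$ consecutive ones, including one of maximal multiplicity. Their total multiplicity is at least $k$. This is clear if $t=k$, and if $t=s$ the total is $N-1\ge k$. Otherwise $k=n=t+1$ is odd and $n_G=n$, so one of the chosen eigenvalues is multiple.

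We can therefore apply Lemmas \ref{stab} and \ref{prune} with $\sum j_i=k$. By \eqref{iter}, there are $0_k$-frames arbitrarily close to the resulting matrices $A_p$. For these, $J(A_\bullet)$ still has $Nn-k$ eigenvalues with negative real part. Proposition \ref{red} gives stable $k$-universality.

For the corollary, extend $g$ to $2\B$, and apply Proposition \ref{red} and Remark \ref{nh} to $\tau g$ with small $\tau$. If $n,N\ge4$ we may take $k=3$, and let $g$ contain a suspended Plykin attractor.
\end{proof}

\section{Chaotic behavior}

\subsection{Absence of chaos}

\begin{proof}[Proof of Theorem \ref{chaos}, part 2]
By Lemma \ref{skew}, the center subspace of $J$ has dimension at most $(N-1)m$. If $m=1$, it equals $\ker J$. We saw that $\dim\ker J\le n_G$ when $L$ has simple spectrum, and then $n_G\le 2$ for $n\le3$. So if \eqref{C} fails, the center subspace has dimension at most two. Let $\Pi^c$ be its spectral projection.

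The difference $Z(t)$ of two orbits in a compact invariant subset of $\Omega^N$ is bounded and satisfies $|\dot Z-JZ|\le\delta|Z|$. Fix $\beta>0$ smaller than the distance from the other eigenvalues of $J$ to the imaginary axis, and put $\|Z\|=\sup_te^{-\beta|t|}|Z(t)|$. Variation of constants gives
\[
\|Z\|\le C|\Pi^cZ(0)|+C\delta\|Z\|,
\]
where $C$ depends only on $J$ and $\beta$. For $\delta<1/(2C)$ we get $|Z(0)|\le2C|\Pi^cZ(0)|$. Thus $\Pi^c$ conjugates the flow on the invariant set to the flow of a Lipschitz vector field on a compact subset of the plane. This field has a Lipschitz extension to the plane. By the Poincar\'e--Bendixson theorem, its recurrent orbits are equilibria or periodic. The variational principle now gives zero entropy.
\end{proof}

\subsection{Three-dimensional frames}

We use the following result of Ib\'a\~nez and Rodr\'iguez \cite[Theorem 4.1]{IR}, see also \cite{Wil}. For some $\mu_1,\mu_2,\mu_3$, the equation
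\begin{equation}\label{jerk}
y'''=\mu_1+\mu_2y'+\mu_3y''+y^2
\end{equation}
has a Shilnikov homoclinic orbit to a saddle-focus. By Shilnikov's theorem \cite{Shi}, it then has a horseshoe.

\begin{lem}\label{horse}
Let $T$ be a $3\times3$ matrix with spectrum on the imaginary axis. There are $g$, arbitrarily small in $C^r(2\B)$, such that $Tu+g(u)$ has a horseshoe in the interior of $\B$.
\end{lem}

\begin{proof}
If $T$ is nilpotent, we may perturb it so that it has a single Jordan block. In suitable linear coordinates, $\dot u=Tu$ is then $y'''=0$. Replacing $y(t)$ by $sy(st)$ turns \eqref{jerk} into
\[
y'''=s^4\mu_1+s^2\mu_2y'+s\mu_3y''+s^2y^2 .
\]
As $s\to0$, the right-hand side tends to zero and the horseshoe shrinks to the origin.

Otherwise $T$ generates a rotation (compare \cite{BV}). A thin solid torus around a circular orbit has coordinates $(q,p,\varphi)$, with $q^2+p^2<9$, in which $Tu=\omega\partial_\varphi$. Add the field
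\[
\epsilon\big(p\,\partial_q+(q-q^3+\epsilon'\cos\varphi)\,\partial_p\big),
\]
cut off outside $q^2+p^2\le4$. After rescaling time we get the Duffing equation, forced with frequency $\omega'=\omega/\epsilon$. Its Melnikov function is a non-zero multiple of $\omega'\operatorname{sech}(\pi\omega'/2)\sin\omega' t_0$, which has simple zeros. So for every $\epsilon>0$ and all sufficiently small $\epsilon'\ne0$ there is a transverse homoclinic orbit, and hence a horseshoe \cite[Sections 4.5 and 5.3]{GH}.
\end{proof}

By Lemma \ref{horse}, Proposition \ref{red} and Remark \ref{nh}, part 1 of Theorem \ref{chaos} holds for any $D$ with $\ker J\ne0$ and the following property:
\begin{itemize}
\item[(F)] for all $r,\delta$ there are frames with $A_p$ arbitrarily close to $A$, whose matrices $T$ are $3\times3$ and have their spectrum on the imaginary axis.
\end{itemize}
The proof of Theorem \ref{main} provides such a $D$ if $m\ge3$, and also if $m\ge1$, $N\ge4$ and $n_G\ge3$. For $m=2$ we will combine a zero eigenvalue in one Laplacian mode with an imaginary pair in another. Both modes must be present in $K$, which is the purpose of the next lemma.

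\begin{lem}\label{graph}
Let $N\ge3$ and let $L$ have simple spectrum. There are eigenvalues $0<\lambda_1<\lambda_2$ such that every $L$-invariant partition space containing $V_{\lambda_1}$ also contains $V_{\lambda_2}$.
\end{lem}

\begin{proof}
On an invariant partition space, $L$ is given by an integer matrix. So if some eigenvalue is irrational, two algebraically conjugate eigenvalues will do.

Assume that all eigenvalues are integers. They lie in $[0,N]$. Let $\lambda_1$ be the smallest positive one, and let $U_0$ be the smallest invariant partition space containing $V_{\lambda_1}$. If $\dim U_0\ge3$, we are done. Otherwise $U_0$ has two classes $C$ and $C'$. Each node of $C$ has $a\ge1$ neighbors in $C'$, each node of $C'$ has $b\ge1$ neighbors in $C$, and $\lambda_1=a+b$. There are $N-1$ distinct eigenvalues in $[\lambda_1,N]$, so the spectrum is $\{0,2,3,\dots,N\}$ and $a=b=1$. In particular $\one_C-\one_{C'}\in V_2$.

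As $N$ is an eigenvalue, the complement graph is disconnected. So the nodes split into non-empty sets $S$ and $S'$ with all edges between them present, and $\one_S,\one_{S'}\in V_0\oplus V_N$. These vectors are orthogonal to $V_2$. Hence each of $S$ and $S'$ is divided evenly between $C$ and $C'$. Now $a=b=1$ forces $|S|=|S'|=2$. The trace of $L$ is then $2+3+4=9$, which is impossible because it is twice the number of edges.
\end{proof}

\begin{prop}\label{two}
If $m\ge2$ and $N\ge3$, some positive-definite $D$ with $\ker J\neq0$ has property (F).
\end{prop}

\begin{proof}
We have $n\ge3$, so the manifold of orthonormal pairs $(x_1,x_2)$ is connected. Write $E=\Span(x_1,x_2)$ and
\[
(x_i^TAx_j)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Neither $A+A^T$ nor $A$ is scalar. By analyticity, the conditions $b+c\ne0$ and $Ax_1\notin E$ therefore hold on an open dense set of pairs.

\emph{Case 1: $L$ has a multiple eigenvalue $\lambda$.} Choose such a pair with $a,d>0$, and take $D$ from Lemma \ref{skew}. Then $B=A-\lambda D$ satisfies $Bx_1=0$ and $Bx_2=(b+c)x_1$, and its range is $x_2^\perp$. So there are $y$ and $\gamma$ with
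\[
By=\gamma x_2-Dx_1 .
\]
Since $Dx_1=Ax_1/\lambda\notin E$, we have $y\notin E$. For $V$ as in Lemma \ref{pot}, the matrix $K+V$ has two distinct eigenvalues $\lambda_1',\lambda_2'$ close to $\lambda$. Label them so that $\eta=\lambda_2'-\lambda_1'$ satisfies $(b+c)\gamma\eta\ge0$. Define $B'=B+O(\eta)$ by
\[
B'x_1=-\gamma\eta x_2,\qquad B'x_2=(b+c)x_1,\qquad B'y=By-\eta Dy,
\]
and by $B'=B$ on a fixed complement of these three vectors. Put $A'=B'+\lambda_2'D$. Then $A'-\lambda_2'D$ preserves $E$, with spectrum on the imaginary axis there. Also $A'-\lambda_1'D=B'+\eta D$ annihilates $x_1+\eta y\notin E$. Lemma \ref{pot} gives the required frames.

\emph{Case 2: $L$ has simple spectrum.} Take $\lambda_1,\lambda_2$ from Lemma \ref{graph}, and put $\vartheta=\lambda_2/\lambda_1>1$. We first find a pair with
\begin{equation}\label{pair}
0<\vartheta a<a+d,\qquad c(b+\vartheta c)>(\vartheta-1)a^2,\qquad Ax_1\notin E .
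\end{equation}
The eigenvalues $s_1\ge\dots\ge s_n$ of the symmetric part of $A$ satisfy $s_1+s_2>0>s_n$. Let $E$ be spanned by an eigenvector for $s_1$ and an orthogonal unit vector with $-s_1<x^TAx<0$. On $E$ the form is indefinite and has positive trace. As the pair rotates in $E$, the number $c-b$ is constant and $b+c$ is the derivative of $a$. This derivative has opposite, non-zero signs on the two null lines. Put $x_1$ on a null line where $(b+c)(c-b)\ge0$. Then $a=0$, $d>0$ and $c(b+c)>0$, so $c(b+\vartheta c)>0$. A small rotation makes $a$ positive, and a further small change of the pair gives \eqref{pair}.

Define $T_0\colon E\to E$ and a matrix $\Delta$ by
\[
T_0=\begin{pmatrix}(1-\vartheta)a&b+\vartheta c\\(1-\vartheta)c&(\vartheta-1)a\end{pmatrix},\qquad
\Delta=\begin{cases}A-T_0&\text{on }E,\\ \vartheta A+\sigma^{-1}I&\text{on }E^\perp.\end{cases}
\]
By \eqref{pair}, $T_0$ has zero trace and positive determinant. The symmetric part of $\Delta$ has the block $\diag(\vartheta a,\,a+d-\vartheta a)$ on $E$. So $D=\Delta/\lambda_2$ is positive-definite for small $\sigma>0$, and $A-\lambda_2D=T_0$ on $E$.

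The vector $y=\vartheta Ax_1-\Delta x_1$ is $\vartheta-1$ times the orthogonal projection of $Ax_1$ to $E^\perp$, so it is non-zero. Then $x=x_1+\sigma y\notin E$ satisfies $\Delta x=\vartheta Ax$, that is, $(A-\lambda_1D)x=0$. Hence $V_{\lambda_1}\subseteq U$, and by Lemma \ref{graph} both $\lambda_1$ and $\lambda_2$ are eigenvalues of $K$. Let $\lambda_1',\lambda_2'$ be the nearby eigenvalues of $K+V$. Apply Lemma \ref{pot} to the matrix $A'$ that equals $A+(\lambda_1'-\lambda_1)D$ on $\R x$, equals $A+(\lambda_2'-\lambda_2)D$ on $E$, and equals $A$ on a fixed complement.
\end{proof}

\subsection{Planar nodes}

For $n=2$ there are no three-dimensional frames. Instead we arrange that several nodes can read off the same linear function on the center subspace. Recall that a $j\times j$ matrix $C$ and a row $\ell$ form an \emph{observable} pair if $\ell,\ell C,\dots,\ell C^{j-1}$ are independent. This is an open condition.

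\begin{prop}\label{planar}
Let $n=2$, $m=1$ and $N\ge4$, and let $L$ have a multiple eigenvalue. Then the conclusion of part 1 of Theorem \ref{chaos} holds, with a symmetric $D$.
\end{prop}

\begin{proof}
If some eigenvalue has multiplicity at least three, apply Lemmas \ref{stab} and \ref{prune} with $t=1$ and $j_1=3$. Otherwise apply them to a double eigenvalue and an adjacent positive one, relabeled so that $j_1=2$ and $j_2=1$. In both cases $J(A_\bullet)$ has a three-dimensional kernel, and its other eigenvalues have negative real part. We use the eigenbasis $a_1,a_2$ of $\Lambda$ in $\R^2$.

\emph{Step 1: the slow flow.} Below we change the $\Lambda_p$ slightly, keeping these spectral properties. Let the $2\times3$ matrices $Y_p$ describe a basis of the kernel. Let $\Psi_p$ be $3\times2$ matrices such that $Z\mapsto\sum N_p\Psi_pZ_p$ is onto $\R^3$ and vanishes on the range of $K\otimes I-\diag(\Lambda_p)$. Then $\Gamma=\sum N_p\Psi_pD^{-1}Y_p$ is invertible, because zero is a semisimple eigenvalue.

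For $f=f_1$, the points $X^*+Y\xi$ with small $\xi$ form a normally attracting disc of equilibria. Add $\tau Dh_p(x-x_p^*)$ to $f_1$ near $x_p^*$, with a cut-off, where the $h_p$ are arbitrary smooth maps. By Fenichel's theorem \cite{Fen}, for small $\tau$ the disc persists as an attracting, locally invariant manifold. The vector field on it is $\tau g+O(\tau^2)$ in $C^1$, where $g$ is the spectral projection of the perturbation:
\begin{equation}\label{slow}
g(\xi)=\Gamma^{-1}\sum_pN_p\Psi_p\,h_p(Y_p\xi).
\end{equation}
The class of fields \eqref{slow} is invariant under $g\mapsto sg(\cdot/s)$. Since horseshoes persist, it suffices to find one field in this class with a horseshoe.

\emph{Step 2: a common observable.} We claim that we can make this class contain all fields
\begin{equation}\label{obsform}
C\xi+\phi(\ell\xi),\qquad\phi\in C^\infty(\R,\R^3),
\end{equation}
for some observable pair $(C,\ell)$. Put $j=j_1$. The values of a basis of $W_1$ form rows $u_p\in\R^{1\times j}$. After renumbering the classes and changing the basis, we have $u_p=e_p^T$ for $p\le j$. The matrix $\Gamma_0=\sum N_pu_p^Tu_p$ is symmetric positive-definite. Let $\Theta=\diag(1,0)$ if $j=2$, and $\Theta=\diag(1,\epsilon,0)$ with small $\epsilon>0$ if $j=3$. Then $\Gamma_0^{-1}\Theta$ has simple spectrum, so it forms an observable pair with some row $c$.

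Suppose that $j=2$. By Lemma \ref{row}, an arbitrarily small change of $\theta^2$ makes $\ker(K-\diag\theta^2)$ the span of a unit vector $w$ without zeros. Then
\[
Y_p=\begin{pmatrix}u_p&0\\0&w_p\end{pmatrix},\qquad\Psi_p=Y_p^T .
\]
As $W_1\perp W_2$, the matrix $\Gamma$ is arbitrarily close to $\gamma_1\Gamma_0\oplus\gamma_2$. The class $p\in\{1,2\}$ contributes arbitrary functions of $(\xi_p,\xi_3)$ to the components $p$ and $3$ of $\Gamma g$. We thus obtain \eqref{obsform} with
\[
C=\Gamma^{-1}\begin{pmatrix}\Theta&0\\c&0\end{pmatrix},\qquad\ell=e_3^T .
\]
This pair is observable for $\Gamma=\gamma_1\Gamma_0\oplus\gamma_2$, and hence for nearby $\Gamma$.

Suppose that $j=3$. The second eigenvalue $\lambda'$ of $\Lambda$ is not an eigenvalue of $L$. The entries $G_{pq}$ of $(K-\lambda')^{-1}$ are rational in $\lambda'$, and not identically zero by (K3). We move $\lambda'$ slightly, in all $\Lambda_p$, so that none of them vanishes. Since $N_pG_{pq}$ is symmetric,
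\[
G_{12}G_{23}G_{31}=G_{21}G_{32}G_{13}.
\]
This is exactly the condition for the existence of non-zero numbers $\alpha_p,\alpha'_q$ with $G_{pq}=\alpha_p\alpha'_q$ for all distinct $p,q\le3$. Put $\eta_q=\sigma c_q/\alpha'_q$ in the lower left corner of $\Lambda_q$ for $q\le3$, where $\sigma\ne0$ is small. Then
\[
Y_p=\binom{u_p}{z_p},\qquad z_p=\sum_{q\le3}G_{pq}\eta_qe_q^T,\qquad\Psi_p=(u_p^T\ \ 0).
\]
For $p\le3$, the row $z_p-\sigma\alpha_pc$ is a multiple of $e_p^T$. So class $p$ contributes an arbitrary function of $(\xi_p,c\xi)$ to component $p$ of $\Gamma g$. We obtain \eqref{obsform} with $C=\Gamma^{-1}\Theta$ and $\ell=c$. This pair is observable for small $\sigma$, because $\Gamma=\gamma_1\Gamma_0+O(\sigma)$.

\emph{Step 3: the horseshoe.} By the pole placement theorem, there is a column $v$ such that $C+v\ell$ has characteristic polynomial $z^3-\mu_3z^2-\mu_2z$. The pair $(C+v\ell,\ell)$ is still observable. In the coordinates $y_i=\ell(C+v\ell)^{i-1}\xi$, the system $\dot\xi=(C+v\ell)\xi$ reads
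\[
\dot y_1=y_2,\qquad\dot y_2=y_3,\qquad\dot y_3=\mu_2y_2+\mu_3y_3 .
\]
Adding $\mu_1+y_1^2$ to the last equation preserves the form \eqref{obsform} and gives \eqref{jerk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}, part 1]
Assume \eqref{C}. If $m\ge3$, we have seen that (F) holds for some $D$. If $m=2$, then $N\ge3$ and Proposition \ref{two} applies. If $m=1$, then $N\ge4$. For $n\ge3$, condition \eqref{C} then gives $n_G\ge3$, so again (F) holds for some $D$. For $n=2$ we use Proposition \ref{planar}.
\end{proof}

\section{Appendix: Examples}

\begin{ex}
Let
\[
A=\begin{pmatrix}1&2\\-2&-3\end{pmatrix}\oplus(-2I_{n-2}).
\]
This matrix is Hurwitz. Its symmetric part is $\diag(1,-3,-2,\dots,-2)$, so $m=1$. The theorem of \cite{NPQT} gives a one-dimensional center manifold on versatile graphs. Complete graphs and cycles are not $2$-versatile: a simple positive eigenvalue, if there is one, has an eigenvector with entries $\pm1$, whose cubes sum to zero. For $N>n$, Theorem \ref{main} makes these networks stably $n$-universal. Paths have simple spectrum, and for $N>n$ their optimal dimension is $2\lfloor n/2\rfloor$.
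\end{ex}

\begin{ex}
Hurwitz matrices with $m=n-1$ exist for every $n\ge2$ \cite[Appendix]{NPQT}. Theorem \ref{chaos} therefore gives, for each graph, the smallest dimension of the nodes for which chaos can emerge from the homogeneous state.
\begin{center}
\begin{tabular}{lc}
\hline
Graph & Smallest $n$\\
\hline
$N=2$ & 4\\
$N=3$ & 3\\
$N\ge4$, simple Laplacian spectrum & 3\\
$N\ge4$, a multiple Laplacian eigenvalue & 2\\
\hline
\end{tabular}
\end{center}
\end{ex}

\end{document}
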